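\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Lb}{\mathbb{L}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\ebf}{\mathbf{e}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}
\title{Laurent Expansions at CM Points without Raising Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bogo, Li and Schwagenscheidt expressed the Laurent coefficients of regularized theta lifts at CM points through Fourier coefficients of harmonic Maass forms. We give a short proof of their formula, for every even lattice of signature $(1,2)$ and for the Borcherds-Shimura and Borcherds-Zemel lifts at once. The singular terms drop out by a rotation symmetry, and the other terms are expanded by translating a Gaussian in one variable. We also obtain their recursion for Laurent coefficients from the chain rule.
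\end{abstract}

\maketitle

\section{Introduction}

A modular form can be expanded around a point $z_0$ of the upper half-plane $\Hb$ as well as around a cusp, and on a compact Shimura curve only the first kind of expansion exists. For a meromorphic form $g$ of weight $k$ it reads
\[
(1-w)^{-k}g(z)=\sum_{m\gg-\infty}a_mw^m,\qquad w=\frac{z-z_0}{z-\bar z_0}.
\]
Throughout, $z_0$ is a CM point and $y_0=\Im(z_0)$. The \emph{Laurent coefficients} $a_m$ then carry arithmetic information, see \cite[Sections 5.1 and 6.3]{Zag08}.

For holomorphic $g$, Rodriguez Villegas and Zagier \cite{VZ93} computed the $a_m$ from a recursively defined sequence of polynomials. Their method led to periodicity and non-vanishing results \cite{OR13,GMR20}, and recursions on Shimura curves have been studied in \cite{BG12,Gen26}. Bogo, Li and Schwagenscheidt \cite{BLS} proved two theorems which allow a pole at $z_0$: a recursion, and a closed formula for regularized theta lifts. Their proofs rest on the description of $a_m$ by iterated raising operators.

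The purpose of this note is to prove both theorems directly, the closed formula being our main concern. Numbers and constants quoted from \cite{BLS} refer to the arXiv version of July 2023; some signs there have to be adjusted, as we indicate below. We begin with the recursion \cite[Theorem 1.1]{BLS}. Let $\Omega$ be the Chowla-Selberg period of $\Qb(z_0)$, and let $\delta=\frac1{2\pi i}\partial_z$.

\begin{theorem}\label{thm:rec}
There are a local coordinate $t$ at $z_0$, with $t_0=t(z_0)\in\bar\Qb$, and polynomials $\alpha,\beta,\gamma\in\bar\Qb[t]$ with the following property. Let $g$ be a meromorphic modular form of weight $k$ for $\SL_2(\Zb)$ with a pole of order $N\ge0$ at $z_0$. Let $h$ be holomorphic near $z_0$ with a simple zero there, and write
$(1-w)^{-2}\,\delta h/h=\sum_{m\ge-1}h_m\Omega^{2+2m}(-4\pi y_0w)^m$. Then
\[
(1-w)^{-k}g(z)=\sum_{m\ge-N}q_m(t_0)\,\Omega^{k+2m}(-4\pi y_0w)^m,
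\]
where $q_{-N}(t)$ is given by \eqref{eq:initial} and, with $q_{-N-1}=h_{-2}=0$,
\begin{equation}\label{eq:rec}
\begin{split}
(m+1+N)q_{m+1}&=\alpha q_m'+(2m+k)\beta q_m+(m-1+k)\gamma q_{m-1}\\
&\quad-N\sum_{j=-N}^mq_j\,(h_{m-j}-2\beta h_{m-j-1}-\gamma h_{m-j-2}).
\end{split}
\end{equation}
\end{theorem}

\begin{remark}
All $q_m$ are polynomials as soon as $q_{-N}$ is one. This holds if $gh^N$ is a polynomial in $E_4$, $E_6$ and $t$, which is the case treated in the proof in \cite{BLS}. The last sum in \eqref{eq:rec} is printed there with different signs.
\end{remark}

We state the closed formula in level one first. Let $k\ge2$ be even, and let $f=\sum c_f(n)q^n$ be a weakly holomorphic form of weight $k+\frac12$ in the Kohnen plus space for $\Gamma_0(4)$. Its Borcherds-Shimura lift $\Phi_\BS(f,z)$ is a meromorphic modular form of weight $2k$. Let $-D<0$ be an odd fundamental discriminant, $z_0=\frac{-1+\sqrt{-D}}2$ and $\Oc=\Zb[z_0]$. For $j\ge1$ the series
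\[
\theta^{(j)}_\mu(\tau)=\sum_{\eta\in\sqrt{-D}\Oc+\mu}\eta^jq^{|\eta|^2/D},\qquad\mu\in\Zb/D\Zb,
\]
form a vector-valued cusp form $\theta^{(j)}$ of weight $j+1$. Choose any harmonic Maass form with $\xi$-image $\theta^{(j)}$, and let $c^{(j),+}_\mu(n/D)$ be the coefficients of its holomorphic part. The following is \cite[Theorem 1.4]{BLS}, written in a way that does not depend on the parity of $m$.

\begin{theorem}\label{thm:intro}
Define polynomials $C_m$ by $\sum_{m\ge0}C_m(b,n)X^m=(1-bX-nX^2)^{-k}$. For $m\ge0$, the $m$-th Laurent coefficient of $\Phi_\BS(f,z)$ at $z_0$ is
\begin{equation}\label{eq:intro}
a_m=\frac{2^{3k/2}(-4\pi)^m(k-1)!}{D^{k+m}(k+m-1)!}
\sum_{n,b\in\Zb}c^{(k+m),+}_{-b/2}\Big(\frac nD\Big)\,c_f\Big(\frac{-b^2-4n}D\Big)\,C_m(b,n).
\end{equation}
\end{theorem}

The general statement is Theorem \ref{thm:main}. It covers all lattices, isotropic or not, and all CM points, and it contains both \cite[Theorem 4.1]{BLS} and \cite[Theorem 4.3]{BLS}.

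\begin{example}\label{ex:sign}
Let $D=3$. For $k=2$ and $m=1$ we have $C_1=2b$, and \eqref{eq:intro} is the sum evaluated in \cite[Example 1.5]{BLS}. It gives $a_1=-2\pi\Omega^6$ for the lift $-2^8\Delta/E_4^2$.

For $k=6$, the cusp form $f=q-56q^4+\cdots$ lifts to $-16\Delta$, so $a_0=-16\Delta(z_0)>0$. The form $\theta^{(6)}$ spans its space of cusp forms, and $\theta^{(6)}_{\pm1}=3q^{1/3}+\cdots$. Hence it has a $\xi$-preimage whose only polar terms are $Cq^{-1/3}$ in the components $\mu=\pm1$, and $6C=\|\theta^{(6)}\|^2$ by Stokes' theorem. Formula \eqref{eq:intro} gives $a_0=2^{10}3^{-6}C$, which is indeed positive.
\end{example}

\begin{remark}
Write $m=2r+\ell$ with $\ell\in\{0,1\}$. Lemma \ref{lem:RC} shows that, in terms of Jacobi polynomials,
\[
C_m(b,n)=\binom{k+m-1}{m}\binom{k+m-1}{r}^{-1}b^\ell(b^2+4n)^r\,P_r^{(\ell-1/2,\,-k-m)}\Big(\frac{4n-b^2}{4n+b^2}\Big).
\]
So \eqref{eq:intro} is the formula printed in \cite{BLS} multiplied by $(-1)^{m+r+1}$. The second part of Example \ref{ex:sign} shows that a change of sign is needed.
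\end{remark}

The proof of the closed formula in \cite{BLS} passes through a second family of theta lifts. It writes $a_m$ as the constant term of a singular real-analytic function $R_z^m\Phi$ (Proposition 2.2 there). Computations in the Fock model of the Weil representation identify this function as a theta lift and trade raising in $z$ for raising in $\tau$ (Proposition 2.5). An over-regularization result turns the constant term into a value (Proposition 2.4), and an identity between iterated raising operators and Rankin-Cohen brackets prepares for Stokes' theorem.

We use none of these four steps. Instead we apply Cauchy's formula to the theta kernel itself. At $z_0$ a lattice vector has a real coordinate $x$ and a complex coordinate $\nu$. The vectors with $\nu=0$ cause the pole. Their terms have weight $-k$ under rotations of $w$, so Cauchy's integral does not see them. In the other terms we may put $\bar w=0$, and then $w$ enters only through the translation $x\mapsto x+\bar\nu w$. The $m$-th coefficient is therefore a derivative of a Gaussian, and a comparison of coefficients shows that it is a Rankin-Cohen bracket.

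The final application of Stokes' theorem is not new: we keep it from \cite{BLS}, and it is the method of Bruinier, Ehlen and Yang \cite[Theorem 5.5]{BEY21}, which builds on \cite{BF04,BY09}. The other ingredients also have relatives in the literature. The substitution $\bar w=0$ is applied to the polar term in \cite[Proposition 2.3]{BLS}. Expansions of real-analytic functions on small circles appear in \cite[Lemma 3.1]{ABS20}. A linearization similar to our translation, due to Shimura, is used for antiholomorphic derivatives in \cite[Section 2.2]{Miy26}. The $C_m$ are the Gegenbauer polynomials known from Taylor expansions of Jacobi forms \cite[\S3]{EZ85}; see \cite{Wil19} for the corresponding pullbacks of theta lifts.

Section \ref{sec:prelim} fixes the notation and lists the standard facts that we use. Sections \ref{sec:rec} and \ref{sec:lift} prove the recursion and the closed formula, and are independent of each other.

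\section{Preliminaries}\label{sec:prelim}

\subsection{Modular forms for the Weil representation}\label{subsec:weil}
We write $\tau=u+iv\in\Hb$, $\ebf(\tau)=e^{2\pi i\tau}$ and $q=\ebf(\tau)$. Let $(L,Q)$ be an even lattice with dual $L'$, and put $L^-=(L,-Q)$. The group ring $\Cb[L'/L]$ has the basis $\phi_\mu$, which is orthonormal for a bilinear pairing $\langle\cdot,\cdot\rangle$. The Weil representations of $L$ and $L^-$ are dual under this pairing. We denote by $S_{\kappa,L}\subset M_{\kappa,L}\subset M^!_{\kappa,L}\subset H_{\kappa,L}$ the spaces of cusp forms, holomorphic forms, weakly holomorphic forms and harmonic Maass forms of weight $\kappa$. If $L_0\subset L$ has finite index, we regard a form $f$ for $L$ as the form $\sum_{\mu\in L'/L_0}f_{\mu+L}\phi_\mu$ for $L_0$, see \cite[Lemma 3.1]{BY09}.

The operator $\xi F=2iv^\kappa\overline{\partial_{\bar\tau}F}$ maps $H_{\kappa,L}$ onto $S_{2-\kappa,L^-}$ \cite[Section 3]{BF04}. If $\kappa=1-j\le0$ and $\xi F=\sum_{n>0}b(n)q^n$, then
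\begin{equation}\label{eq:maass}
-2i\,\partial_{\bar\tau}F=v^{j-1}\overline{\xi F},\qquad
F=F^+-\sum_{n>0}\overline{b(n)}\,q^{-n}\int_v^\infty s^{j-1}e^{-4\pi ns}\,ds.
\end{equation}
The holomorphic part $F^+$ is a $q$-series with finitely many negative exponents. The constant term of such a series is denoted by $\CT$.

\subsection{Differential operators}
Let $\Fc_T$ be the standard fundamental domain of $\SL_2(\Zb)$, cut off at height $T\ge1$. For a smooth function $F$ which is modular of weight $2$, Stokes' theorem says that
\begin{equation}\label{eq:stokes}
\int_{\Fc_T}-2i\,\partial_{\bar\tau}F\,du\,dv=\int_{-1/2}^{1/2}F(u+iT)\,du .
\end{equation}
With $\delta=\frac1{2\pi i}\partial_\tau$, the Rankin-Cohen bracket for the weights $k_1,k_2$ is
\[
[F_1,F_2]_r=\sum_{s=0}^r(-1)^{r-s}\binom{k_1+r-1}{r-s}\binom{k_2+r-1}{s}\,\delta^sF_1\otimes\delta^{r-s}F_2 .
\]
If $F_1,F_2$ are smooth and modular of weights $k_1,k_2$, then the bracket is modular of weight $k_1+k_2+2r$ for the tensor product of their representations \cite[Theorem 7.1]{Coh75}.

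We will meet the Hermite functions
\begin{equation}\label{eq:psi}
\psi_M(x):=\Big(\frac{-\partial_x}{4\pi v}\Big)^Me^{-4\pi vx^2}
=e^{-4\pi vx^2}\sum_{0\le s\le M/2}\frac{M!\,(2x)^{M-2s}}{s!\,(M-2s)!}\,(-4\pi v)^{-s}.
\end{equation}

\begin{lemma}\label{lem:RC}
Let $M=2r+\ell$ with $\ell\in\{0,1\}$, let $j>r$ be an integer, and let $x\in\Rb$. For the weights $1-j$ and $\ell+\frac12$ and any smooth $F$ we have
\begin{equation}\label{eq:RC}
2^M\binom{j-1}r^{-1}\big[F,x^\ell q^{x^2}\big]_r
=q^{x^2}\sum_{s=0}^r\frac{M!\,(2x)^{M-2s}}{s!\,(M-2s)!}\,\frac{(j-1-s)!}{(j-1)!}\,\delta^sF .
\end{equation}
For $F=v^{j-1}$ this equals $v^{j-1}\psi_M(x)\ebf(x^2\bar\tau)$.
\end{lemma}

\begin{proof}
To obtain \eqref{eq:RC}, insert
\[
(-1)^{r-s}\binom{r-j}{r-s}=\binom{j-1-s}{r-s},\qquad
\binom{r+\ell-\frac12}{s}=\frac{M!\,(r-s)!}{4^s\,s!\,(M-2s)!\,r!}
\]
into the definition of the bracket. Since $\delta v=-\frac1{4\pi}$, we have $\frac{(j-1-s)!}{(j-1)!}\delta^sv^{j-1}=(-4\pi v)^{-s}v^{j-1}$. Now compare with \eqref{eq:psi}.
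\end{proof}

\subsection{Laurent expansions}
For $m\ge0$ and a continuous function $F$ on a punctured disc around $w=0$, put
\[
a_m(F):=\lim_{\varepsilon\to0}\frac1{2\pi i}\oint_{|w|=\varepsilon}F(w)\,\frac{dw}{w^{m+1}}
\]
whenever the limit exists. For meromorphic $F$ this is the coefficient of $w^m$. If $F$ is smooth at $0$, then
\begin{equation}\label{eq:cauchy}
a_m(F)=\frac1{m!}\,(\partial_w^mF)(0).
\end{equation}
Indeed, up to $O(|w|^{m+1})$ such an $F$ is a combination of the monomials $w^a\bar w^b$ with $a+b\le m$, and among these only $w^m$ has a non-zero integral.

\subsection{Quadratic space and CM points}
From now on $L$ has signature $(1,2)$. We fix an isometry of $L\otimes\Rb$ with the space of real triples $\lambda=[A,B,C]$, where $Q(\lambda)=AC-B^2/4$. Put $\lambda(z,z')=Azz'+B\frac{z+z'}2+C$. For $z\in\Hb$ with imaginary part $y$ we have the coordinates
\[
x_z=-\frac{\lambda(z,\bar z)}{2y}\in\Rb,\qquad \nu_z=\frac{\lambda(z,z)}{2y}\in\Cb,\qquad\text{with}\quad Q(\lambda)=x_z^2-|\nu_z|^2 .
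\]
At $z=z_0$ we simply write $x$ and $\nu$. Note that $z=\frac{z_0-w\bar z_0}{1-w}$ and $y=y_0\frac{1-|w|^2}{|1-w|^2}$. As $\lambda(z,z')$ is affine in each variable, it follows that
\begin{equation}\label{eq:coord}
x_z=\frac{(1+w\bar w)x+\bar\nu w+\nu\bar w}{1-w\bar w},\qquad
\frac{\bar\nu_z}{(1-w)^2y}=\frac{\bar\nu+2x\bar w+\nu\bar w^2}{y_0(1-w\bar w)^2}.
\end{equation}

That $z_0$ is a CM point means that the plane $x=0$ is rational. Then $P=L\cap\{\nu=0\}$ is positive definite of rank one, $N=L\cap\{x=0\}$ is negative definite of rank two, and $P\oplus N$ has finite index in $L$.

\subsection{Theta functions and regularized theta lifts}
For $\ell\in\{0,1\}$ and $j\ge1$ we have the classical theta series (see \cite[Theorem 4.1]{Bor98})
\[
\Theta_P^{(\ell)}=\sum_{\lambda\in P'}x^\ell q^{x^2}\phi_\lambda\in M_{\ell+\frac12,P},\qquad
\Theta_N^{(j)}=\sum_{\lambda\in N'}\Big(\frac{\sqrt2\,\nu}{y_0}\Big)^jq^{|\nu|^2}\phi_\lambda\in S_{j+1,N^-}.
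\]
Let $k\ge1$ and $p\ge0$. The theta kernel of \cite[Section 2.5]{BLS} is
\begin{equation}\label{eq:kernel}
\Theta_L^{(p,k)}(\tau,z)=\pi^{p/2}v^{k+1}\sum_{\lambda\in L'}\Big(\frac{\sqrt2\,\bar\nu_z}{y}\Big)^k\psi_p(x_z)\,\ebf(Q(\lambda)\bar\tau)\,\phi_\lambda .
\end{equation}
To match the notation used there, note that $(\lambda,Z^\perp(z))=2x_z$ and $(\lambda,Z(z))=-2y\nu_z$, and that $\pi^{p/2}\psi_p(x)=(2\sqrt v)^{-p}\mathrm H_p(2\sqrt{\pi v}\,x)e^{-4\pi vx^2}$ with the Hermite polynomial $\mathrm H_p$. The lift of $f\in M^!_{k-p+\frac12,L^-}$ is
\[
\Phi^{(p,k)}(f,z)=\int^\reg\big\langle f,\Theta_L^{(p,k)}(\cdot,z)\big\rangle,
\qquad\text{where}\quad\int^\reg F:=\lim_{T\to\infty}\int_{\Fc_T}F\,\frac{du\,dv}{v^2}.
\]
We will see that this limit converges exponentially fast for $z\ne z_0$ near $z_0$, so the usual auxiliary factor $v^{-s}$ makes no difference. The case $p=0$ is the Borcherds-Shimura lift $\Phi_\BS$ \cite[Theorem 14.3]{Bor98}, and $p=2k-1$ is the Borcherds-Zemel lift \cite{Zem15}. We refer to these papers for the meromorphy of the lifts, which our proof does not use.

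\section{Recurrences for Laurent coefficients}\label{sec:rec}

As in \cite{VZ93,BLS}, we work with holomorphic functions $\omega,t,\varphi$ near $z_0$ such that
\begin{equation}\label{eq:system}
\delta t=\omega^2\alpha(t),\qquad \frac{\delta\omega}\omega=\varphi+\omega^2\beta(t),\qquad
\delta\varphi=\varphi^2+\omega^4\gamma(t),\qquad\varphi(z_0)=\frac1{4\pi y_0}.
\end{equation}
They come from Ramanujan's equations $\delta E_2=\frac{E_2^2-E_4}{12}$, $\delta E_4=\frac{E_2E_4-E_6}3$, $\delta E_6=\frac{E_2E_6-E_4^2}2$. Recall that the values of $E_2^*=E_2-\frac3{\pi y}$, $E_4$, $E_6$ at $z_0$ are algebraic multiples of $\Omega^2,\Omega^4,\Omega^6$ \cite[Section 6.3]{Zag08}. If $E_4(z_0)\ne0$, take $\omega=E_4^{1/4}$, $t=E_6/\omega^6$ and $\varphi=E_2/12+c\,\omega^2$, where $c=-E_2^*(z_0)/(12\,\omega(z_0)^2)\in\bar\Qb$. Then
\[
\alpha=\frac{t^2-1}2,\qquad\beta=-\frac t{12}-c,\qquad\gamma=-\frac1{144}-\frac{ct}6-c^2 .
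\]
If $E_4(z_0)=0$, then $z_0$ is an elliptic point and $E_2^*(z_0)=0$. Here we take $\omega=E_6^{1/6}$, $t=E_4/\omega^4$ and $\varphi=E_2/12$, so that
\[
\alpha=\frac{t^3-1}3,\qquad\beta=-\frac{t^2}{12},\qquad\gamma=-\frac t{144}.
\]
In both cases $\Delta(z_0)\ne0$ gives $\alpha(t_0)\ne0$, so $t$ is a local coordinate. Keeping $t$ and $\varphi$, we rescale $\omega$ so that $\omega(z_0)=\Omega$. This multiplies $\alpha,\beta,\gamma$ by algebraic constants.

The device of clearing the pole with $h^N$ is taken from \cite{BLS}. There it is combined with the recursion of \cite{VZ93}, which relies on raising operators and iterated Serre derivatives. Here we write down the generating series in closed form instead.

\begin{proof}[Proof of Theorem \ref{thm:rec}]
For $(z,X)$ near $(z_0,0)$ consider the functions and the derivation
\[
J=\omega+\frac{\varphi X}\omega,\qquad\zeta=z+\frac X{2\pi i\,\omega J},\qquad
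\Lb=\omega^{-2}\delta+(\gamma X^2+2\beta X-1)\partial_X .
\]
By \eqref{eq:system} we have $\omega^{-2}\delta=\alpha\,\partial_t$ and
\begin{align*}
\Lb J&=\frac\varphi\omega+\omega\beta+\Big(\omega\gamma-\frac{\varphi\beta}\omega\Big)X+(\gamma X^2+2\beta X-1)\frac\varphi\omega=(\beta+\gamma X)J,\\
2\pi i\,\Lb\zeta&=\frac1{\omega^2}+\frac{\gamma X^2+2\beta X-1}{\omega J}-\frac X{\omega J}\Big(\frac\varphi{\omega^2}+2\beta+\gamma X\Big)=0 .
\end{align*}
Put $H(X)=h(\zeta(z_0,X))$, and define the $q_m$ by
\[
G:=J^{-k}\,(gh^N)(\zeta)\,H(X)^{-N}=\sum_{m\ge-N}q_m(t)X^m .
\]
In particular,
\begin{equation}\label{eq:initial}
q_{-N}(t)=H'(0)^{-N}\omega^{-k}gh^N .
\end{equation}
At the point $(z_0,-4\pi y_0\Omega^2w)$ we have $J=\Omega(1-w)$, $\zeta=\frac{z_0-w\bar z_0}{1-w}$ and $G=J^{-k}g(\zeta)$. This is the asserted expansion of $g$. Since $2\pi i\,\partial_X\zeta=J^{-2}$, the same substitution shows that $H'/H=\sum_mh_mX^m$, whence $h_{-1}=1$. Finally, $\Lb$ annihilates every function of $\zeta$, so
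\[
\Lb G+k(\beta+\gamma X)G+N(\gamma X^2+2\beta X-1)\frac{H'}H\,G=0 .
\]
The coefficient of $X^m$ in this equation is \eqref{eq:rec}.
\end{proof}

\section{Laurent coefficients of regularized theta lifts}\label{sec:lift}

Let $L$ be any even lattice of signature $(1,2)$, and let $z_0$ be any CM point, with lattices $P$ and $N$. Let $k\ge1$, $0\le p\le2k-1$ and $f\in M^!_{k-p+\frac12,L^-}$. For $m\ge0$, let $\tilde\Theta_N^{(k+m)}\in H_{1-k-m,N}$ be any $\xi$-preimage of $\Theta_N^{(k+m)}$.

\begin{theorem}\label{thm:main}
Write $m+p=2r+\ell$ with $\ell\in\{0,1\}$. The Laurent coefficient $a_m=a_m\big((1-w)^{-2k}\Phi^{(p,k)}(f,z)\big)$ is given by
\begin{equation}\label{eq:main}
a_m=\frac{(2\sqrt\pi)^p\,(-4\sqrt2\,\pi y_0)^m}{m!\,\binom{k+m-1}r}\,
\CT\Big\langle f,\big[\tilde\Theta_N^{(k+m),+},\Theta_P^{(\ell)}\big]_r\Big\rangle .
\end{equation}
\end{theorem}

\begin{remark}
\begin{enumerate}
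\item Since $\binom{r-k-m}r=(-1)^r\binom{k+m-1}r$, the cases $p=0$ and $p=2k-1$ are the formulas of \cite[Theorems 4.1 and 4.3]{BLS}, multiplied by the sign $(-1)^{m+1}$; compare Example \ref{ex:sign}. The unary theta series in \cite{BLS} is $(2\sqrt\pi)^\ell$ times ours. We include the factor $(\sqrt2/y_0)^j$ in $\Theta_N^{(j)}$, as the proofs in \cite[Section 4]{BLS} do.
\item In \cite{BLS} the CM points are written adelically as $[z_U^\pm,t_0]$. This is no more general. The kernel at $t_0$ is \eqref{eq:kernel} for the lattice $t_0L$, whose discriminant form is identified with that of $L$ by $t_0$, and the two signs correspond to two choices of the isometry of $L\otimes\Rb$.
\end{enumerate}
\end{remark}

\begin{proof}
Regarding $f$ as a form for the sublattice $P\oplus N$ changes neither side, so we assume $L=P\oplus N$. Put $j=k+m$ and $M=m+p$. Then $M\le2j-1$, so $r<j$. We split
\[
(1-w)^{-2k}\Theta_L^{(p,k)}(\tau,z)=K_0(\tau,w)+K_1(\tau,w)
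\]
into the terms with $\nu=0$ and those with $\nu\ne0$, and we put $\Phi_i(w)=\int^\reg\langle f,K_i\rangle$.

\emph{Convergence.} The compact set $\Fc_1$ contributes a smooth function of $w$, so let $v\ge1$. If $c(\lambda)$ denotes the coefficient of $q^{-Q(\lambda)}\phi_\lambda$ in $f$, then
\begin{equation}\label{eq:tail}
\int_{-1/2}^{1/2}\langle f,K_i\rangle\,du=\sum_\lambda c(\lambda)\,R\,e^{-4\pi v|\nu_z|^2},
\end{equation}
where $R$ is a polynomial in $v^{\pm1},x,\nu,\bar\nu$ whose coefficients are smooth in $w$. All derivatives in $w$ and $\bar w$ have the same shape. In the non-zero terms $\lambda\neq0$, as $k\ge1$, and $Q(\lambda)=x^2-|\nu|^2$ is bounded above. For $i=0$ the sum is therefore finite, and it decays exponentially in $v$ if $w\ne0$.

For $i=1$ the number $|\nu|$ is bounded away from zero, so $|x|\ll|\nu|$. By \eqref{eq:coord} we get $|\nu_z|^2\ge\frac12|\nu|^2$ for all $w$ in a disc around $0$ which is independent of $\lambda$. Moreover $c(\lambda)\ll e^{-\pi Q(\lambda)}\le e^{\pi|\nu|^2}$, because the Fourier series of $f$ converges at $v=\frac12$. So the terms of \eqref{eq:tail} are $\ll(v|\nu|)^Ae^{-\pi v|\nu|^2}$ for some $A$, and the sum decays exponentially in $v$, uniformly in $w$. The same holds for its derivatives. Hence $\Phi_1$ is smooth at $w=0$ and may be differentiated under the integral.

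\emph{Cauchy's formula.} By \eqref{eq:coord}, $K_0$ is $\bar w^k$ times a function of $\tau$ and $|w|$. Thus $\Phi_0(e^{i\theta}w)=e^{-ik\theta}\Phi_0(w)$, and $a_m(\Phi_0)=0$. By \eqref{eq:cauchy} we conclude that
\begin{equation}\label{eq:step1}
a_m=\frac1{m!}\int^\reg\big\langle f,(\partial_w^mK_1)(\cdot,0)\big\rangle .
\end{equation}
To compute this derivative we treat $w,\bar w$ as independent variables and put $\bar w=0$. The two expressions in \eqref{eq:coord} become $x+\bar\nu w$ and $\bar\nu/y_0$. Now $w$ occurs only in the factor $\psi_p(x+\bar\nu w)$, whose $m$-th derivative at $w=0$ is $(-4\pi v\bar\nu)^m\psi_M(x)$ by the definition \eqref{eq:psi}. Therefore
\begin{equation}\label{eq:step2}
(\partial_w^mK_1)(\tau,0)=\pi^{p/2}(-2\sqrt2\,\pi y_0)^m\,v^{j+1}
\sum_{\lambda\in L'}\Big(\frac{\sqrt2\,\bar\nu}{y_0}\Big)^j\psi_M(x)\,\ebf(Q(\lambda)\bar\tau)\,\phi_\lambda ,
\end{equation}
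where the terms with $\nu=0$ vanish.

\emph{Stokes' theorem.} Put $\Psi=2^M\binom{j-1}r^{-1}\big[\tilde\Theta_N^{(j)},\Theta_P^{(\ell)}\big]_r$, so that $\langle f,\Psi\rangle$ has weight $2$. The operator $\partial_{\bar\tau}$ commutes with $\delta$ and annihilates $\Theta_P^{(\ell)}$, while $\delta$ annihilates $\overline{\Theta_N^{(j)}}$. So \eqref{eq:maass} and Lemma \ref{lem:RC} give
\[
-2i\,\partial_{\bar\tau}\Psi=2^M\binom{j-1}r^{-1}\,\overline{\Theta_N^{(j)}}\otimes\big[v^{j-1},\Theta_P^{(\ell)}\big]_r
=v^{j-1}\,\overline{\Theta_N^{(j)}}\otimes\sum_{\lambda\in P'}\psi_M(x)\,\ebf(x^2\bar\tau)\,\phi_\lambda .
\]
This is $v^{j-1}$ times the sum in \eqref{eq:step2}. As $f$ is holomorphic, \eqref{eq:step1} and \eqref{eq:stokes} yield
\[
a_m=\frac{\pi^{p/2}(-2\sqrt2\,\pi y_0)^m}{m!}\lim_{T\to\infty}\int_{-1/2}^{1/2}\langle f,\Psi\rangle(u+iT)\,du .
\]
The holomorphic part of $\tilde\Theta_N^{(j)}$ contributes the right-hand side of \eqref{eq:main}. By \eqref{eq:maass}, the rest contributes $\sum_{\nu\ne0}c(\lambda)\,O\big((T|\nu|)^A\big)e^{-4\pi T|\nu|^2}$ to the integral, for some $A$. This tends to $0$ by the estimate for \eqref{eq:tail}.
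\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Let $L$ consist of the integral triples $[A,B,C]$ with $B$ even. Then $L'$ consists of all integral triples, $L'/L\cong\Zb/2\Zb$, and $f$ corresponds to $\sum_nc_f(n)q^{n/4}\phi_{n\bmod2}\in M^!_{k+\frac12,L^-}$ (see \cite[\S5]{EZ85}). For $\lambda\in L'$ put
\[
b=-2\lambda(z_0,\bar z_0)\in\Zb,\qquad\eta=\lambda(z_0,z_0)\in\Oc,
\qquad\text{so that}\quad x=\frac b{2\sqrt D},\quad\nu=\frac\eta{\sqrt D}.
\]
We have $b\equiv B\pmod2$ and $2\eta+b=\sqrt{-D}\,(2Az_0+B)$. Every $\eta\in\Oc$ occurs, already for $A=0$, and the triple $[1,1,\frac{D+1}4]$ gives $(b,\eta)=(-D,0)$. Hence $L'$ is the set of all $(b,\eta)\in\Zb\times\Oc$ with $\eta\equiv-b/2\pmod{\sqrt{-D}}$, and $L$ is the subset where $b$ is even. In these coordinates $P=2D\Zb$, $P'=\Zb$, $N=\sqrt{-D}\Oc$ and $N'=\Oc$, and $\Theta_N^{(j)}=(2^{3/2}/D)^j\theta^{(j)}$.

Now apply Theorem \ref{thm:main} with $p=0$, and expand the bracket by \eqref{eq:RC} with $F=q^{n/D}$. The binomial theorem gives
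\[
C_m(b,n)=\sum_{0\le s\le m/2}\frac{(k+m-1-s)!}{(k-1)!\,s!\,(m-2s)!}\,b^{m-2s}n^s ,
\]
so the right-hand side of \eqref{eq:RC} is $D^{-m/2}\frac{m!\,(k-1)!}{(k+m-1)!}\,C_m(b,n)\,q^{(b^2+4n)/(4D)}$. With $y_0=\sqrt D/2$ we obtain \eqref{eq:intro}.
\end{proof}

\end{document}
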